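\documentclass[aps,showkeys,showpacs,nofootinbib,fleqn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Background-independent determination of the nucleon resonances in
$K^*\Lambda$ photoproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the nucleon resonances in $\gamma N\to K^*\Lambda$ can be
identified without a model for the background and without truncating the
partial-wave series. Assuming only analyticity and the presence of the kaon
pole, we prove that the joint $K^*$ and $\Lambda$ decay distribution, taken
with unpolarized beam and target, fixes the position of every resonance pole.
Apart from explicitly given accidental cases, it also fixes the spin, the
parity, and the complex residue, and hence the contribution of the pole to the
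cross section. Spin and parity follow from a closed formula. If the kaon pole
is not used, a linearly polarized beam still fixes spin, parity, and coupling
ratios. With neither input, a $D_{13}$ pole can be turned into a $D_{15}$ pole
without changing any unpolarized-beam observable. The cross section and the
beam asymmetry admit the same exchange. These are uniqueness results, and no
fit to data is performed.
\end{abstract}
\pacs{13.60.Le, 14.20.Gk, 11.80.Et}
\keywords{$K^*$ photoproduction, nucleon resonance, spin correlations,
continuum ambiguity}
\maketitle

\section{Introduction}
The $K^*\Lambda$ threshold lies near 2~GeV and the channel has isospin 1/2.
Its photoproduction is therefore well suited to the search for heavy nucleon
resonances that couple weakly to $\pi N$. The CLAS Collaboration has measured
the differential cross section of $\gamma p\to K^{*+}\Lambda$~\cite{Tang},
three spin-density matrix elements of the $K^*$, and the recoil
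polarization~\cite{BnGa}.

Building on the Born model of Ref.~\cite{OK}, Kim, Nam, Oh, and
Kim~\cite{KNOK} attributed the near-threshold enhancement of this reaction to
the $D_{13}(2080)$. They found the $D_{15}(2200)$ unimportant and proposed the
beam asymmetry $\Sigma_\gamma$ as a test. Later fits have not converged.
Reference~\cite{KHK} favors $N(2120)3/2^-$ and $N(2190)7/2^-$, whereas the
Bonn--Gatchina analysis~\cite{BnGa} stresses $N(1895)1/2^-$ and
$N(2100)1/2^+$. Reference~\cite{Wang17} requires $N(2060)5/2^-$ and any one of
five other states. The density matrix elements then selected
$N(2000)5/2^+$~\cite{Wei}, and a molecular $N(2080)3/2^-$ was added in
Ref.~\cite{Tian}. The latest analysis~\cite{Wang26} uses Regge backgrounds and
$N(2060)5/2^-$ alone. It finds that the resonance parameters depend on the
background, and it leaves open whether other assignments would do as well.

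It is not obvious that more data can remove this dependence. There are twelve
complex amplitudes~\cite{PST}, and the decay $K^*\to K\pi$ is blind to vector
polarization~\cite{KCT}. Moreover, even a complete experiment leaves free a
phase that depends on energy and angle. This continuum ambiguity mixes the
partial waves, and it has been argued that the quantum numbers of a pole are
undetermined until the phase is known~\cite{Tiator,Svarc}. The usual
single-channel remedies are to truncate the series~\cite{WBT} or to take all
high waves from an assumed meson exchange~\cite{CMMS,Grushin}.

In this paper we show that $K^*\Lambda$ photoproduction needs neither remedy.
As a function of energy and angle, an observable has a resonance pole and a
kaon pole. Its double residue is the resonance residue times a known kaon
vertex, so that everything else drops out. We show that this relation can be
inverted. Extrapolation to an exchange pole is due to Chew and Low~\cite{CL},
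and the use of an exchange as a phase reference goes back to
Refs.~\cite{CMMS,Grushin}. What is new, to our knowledge, is the proof that
spin, parity, and the full residue are unique for an arbitrary background. The
question asked in Ref.~\cite{KNOK} then has a model-independent answer in
terms of observables. Some of these observables have not been published, so we
do not claim to know which of the above assignments is correct.

Section~II defines the observables and the assumptions and derives the double
residue. Section~III proves the uniqueness results, shows what fails without
their hypotheses, and discusses the precision required. Section~IV contains a
summary.

\section{Formalism}
We work in the center-of-mass frame with $W=\sqrt s$. The photon has momentum
$k$ along $z$. The $K^*$ has mass $m$, energy $E$, and momentum $q$ along
$z'=(\sin\theta,0,\cos\theta)$, so that $t=m^2-2k(E-q\cos\theta)$. The $K^*$
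is treated as a narrow state. Initial spins refer to the axes $(x,y,z)$, and
final spins to $(x',y,z')$ with $x'=y\times z'$. We use
$e_\pm=\mp(\hat x\pm i\hat y)/\sqrt2$ and $e_0=\hat z$, and likewise for the
primed axes. The initial states, labeled by their total spin projection, are
\begin{equation}
e_+\!\uparrow,\quad e_+\!\downarrow,\quad e_-\!\uparrow,\quad
e_-\!\downarrow
\qquad\text{for}\quad \lambda=\tfrac32,\ \tfrac12,\ -\tfrac12,\ -\tfrac32 .
\label{eq:basis}
\end{equation}
The final states $f$ with projection $\mu>0$ are $e_+\!\uparrow$,
$e_+\!\downarrow$, and $e_0\!\uparrow$. We call them $3/2$, $T$, and $L$.
Their mirror states $\bar f$ are $e_-\!\downarrow$, $e_-\!\uparrow$, and
$e_0\!\downarrow$.

The amplitude $\M_{f\lambda}(W,\theta)$ is a $6\times4$ matrix. By rotational
invariance, $e^{i\mu\gamma}\M_{f\lambda}e^{i\lambda\phi}$ is a function of the
SU(2) rotation with Euler angles $(\phi,\theta,\gamma)$, and analyticity at
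real angles is understood in this sense. By parity conservation, $\M$ commutes
with the reflection $Y$ in the reaction plane, which reverses the $y$
component of a vector and acts as $-i\sigma_y$ on a baryon spin.

Let $\M(\epsilon,n)$ be the $2\times2$ baryon spin matrix obtained by
contracting $\M$ with the photon polarization $\epsilon$ and with the
direction $n$ of the decay kaon in the $K^*$ rest frame. For an unpolarized
target, the joint distribution of $K^*\to K\pi$ and $\Lambda\to p\pi^-$ is
proportional to
\begin{equation}
\mathrm{Tr}\,[(1+\alpha_\Lambda\,\bm\sigma\cdot\hat{\bm p})\,H(\epsilon,n)],
\qquad H(\epsilon,n)=\M(\epsilon,n)\,\M(\epsilon,n)^\dagger ,
\end{equation}
where $\hat{\bm p}$ is the proton direction in the $\Lambda$ rest frame. Since
$\alpha_\Lambda\neq0$, the whole matrix $H$ is measurable. An unpolarized beam
gives
\begin{equation}
S(n)=H(\parallel,n)+H(\perp,n),
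\end{equation}
where $\parallel$ and $\perp$ mean $\epsilon=\hat x$ and $\epsilon=\hat y$.
Parity leaves twelve real functions in $S$. Five are the CLAS observables, and
the other seven are $K^*$--$\Lambda$ spin correlations.

The residue of a resonance with spin-parity $J^P$ lies in one partial
wave~\cite{JW} and factorizes:
\begin{equation}
r_{f\lambda}(\theta)=g_f\,A_\lambda\,d^J_{\lambda\mu}(\theta),\qquad
A_{-\lambda}=\eta A_\lambda,\quad g_{\bar f}=\eta g_f,\quad
\eta=P(-1)^{J-1/2}.
\label{eq:res}
\end{equation}
The signs follow from $Y|J\lambda\rangle=P(-1)^{J-\lambda}|J,-\lambda\rangle$.
The couplings $A_{1/2}$, $A_{3/2}$, $g_{3/2}$, $g_T$, and $g_L$ are arbitrary
complex numbers, with $A_{3/2}$ and $g_{3/2}$ absent for $J=1/2$. We write
$j=J+1/2$, so that the integer $\eta j$ is equivalent to $J^P$. Taken alone,
the pole term $r/(W-W_R)$ gives the cross section
\begin{equation}
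\sigma_R=\frac{q}{16\pi sk\,(2J+1)}\,
\frac{(|g_{3/2}|^2+|g_T|^2+|g_L|^2)(|A_{1/2}|^2+|A_{3/2}|^2)}{|W-W_R|^2}.
\label{eq:sigR}
\end{equation}

Kaon exchange has the vertices
$\varepsilon^{\mu\nu\alpha\beta}\epsilon_\mu\varepsilon^*_\nu k_\alpha q_\beta$
and $b=\bar u_\Lambda i\gamma_5u_N$. In the $K^*$ rest frame the first equals,
up to a sign, $\nu\,\bm\varepsilon^*\cdot(\hat{\bm k}\times\bm\epsilon)$ with
$\nu=(m^2-t)/2$. The photon direction in that frame is
$\hat{\bm k}=(-\sin\omega,0,\cos\omega)$ in the primed axes, where
\begin{equation}
\cos\omega=\frac{E\cos\theta-q}{E-q\cos\theta},\qquad
\sin\omega=\frac{m\sin\theta}{E-q\cos\theta}.
\label{eq:omega}
\end{equation}
With $X=(\cos\omega,0,\sin\omega)$, the spin structure of kaon exchange is
therefore
\begin{equation}
\mathcal K(\parallel,n)=\nu\,n_y\,b,\qquad
\mathcal K(\perp,n)=-\nu\,(n\cdot X)\,b,\qquad
bb^\dagger=(M_\Lambda-M_N)^2-t .
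\label{eq:K}
\end{equation}

We now state the assumptions. Fix a simply connected domain $D$ in $\re W>0$
that is symmetric under complex conjugation, meets the real axis in an
interval above threshold, and avoids all branch points. Its upper half lies on
the physical sheet and its lower half on the adjacent unphysical sheet.
\begin{itemize}
\item[(A)] $\M$ is analytic for $W\in D$ and real angles, except for finitely
many simple poles $W_R$ with $\im W_R<0$. Their residues have the form
(\ref{eq:res}).
\item[(B)] For each $W\in D$ with $\im W\ge0$, $\M$ continues meromorphically
in $\theta$ to a fixed connected domain, which is symmetric under conjugation
if $W$ is real. This domain contains the real axis and a nonreal angle at
which $t=m_K^2$. There $\M-G\mathcal K/(t-m_K^2)$ is regular, with a constant
$G\ne0$.
\end{itemize}
Physically $|G|=|g_{\gamma KK^*}\,g_{KN\Lambda}|$, but its value is not
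assumed. We use the unobservable constant phase of $\M$ to make $G>0$. The
residue in (B) is the same for pseudoscalar and pseudovector coupling, for any
form factor normalized on shell, and for a Regge propagator. Nothing further
is assumed about the $\kappa$, $K^*$, nucleon, and hyperon exchanges, contact
terms, or rescattering. The number of resonances and their spins are
unrestricted.

Define $\M^\#(W,\theta)=\M(W^*,\theta^*)^\dagger$. Then
$\M(\epsilon,n)\M^\#(\epsilon,n)$ is the analytic continuation of $H$, and
data on any open set of real $(W,\theta)$ determine it. Since $\M$ has no pole
at $W_R^*$,
\begin{equation}
\Res_{W=W_R}H(\epsilon,n)=r(\epsilon,n)\;\M^\#(\epsilon,n)\big|_{W=W_R}.
\label{eq:single}
\end{equation}
The first factor is entire in $\theta$. The second involves only the
physical-sheet amplitude at $W_R^*$. By (B) it can be continued to a nonreal
angle $\theta_K$ with $t(W_R,\theta_K)=m_K^2$, where its pole term is
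$G\mathcal K^\#/(t-m_K^2)$. At that point $\nu\neq0$ and $\sin\omega\ne0$, and
$b^\#$ is invertible because $m_K\neq M_\Lambda-M_N$.
Equations~(\ref{eq:K}) and (\ref{eq:single}) thus give
\begin{equation}
N(n)\equiv\Big[\lim_{\theta\to\theta_K}(t-m_K^2)\Res_{W=W_R}S(n)\Big]
(G\nu b^\#)^{-1}
=n_y\,r(\parallel,n)-(n\cdot X)\,r(\perp,n),
\label{eq:master}
\end{equation}
with $r$ evaluated at $\theta_K$. This relation is linear in $r$. It contains
neither the background nor any other resonance.

\section{Analytic results and Discussions}
We first invert Eq.~(\ref{eq:master}). Let $L_\lambda=r_{L\lambda}(\theta_K)$
and $T_\lambda=r_{T\lambda}(\theta_K)$ be the two rows with $\mu=1/2$. By
Eq.~(\ref{eq:res}),
\begin{equation}
L=g_L\psi,\qquad T=g_T\psi,\qquad
\psi_\lambda=A_\lambda d_\lambda,\qquad
d_\lambda\equiv d^J_{\lambda,1/2}(\theta_K).
\label{eq:rows}
\end{equation}
Put $c=\cos^2(\omega/2)$. To any row $w$ we assign the two-component vectors
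\begin{align}
w^+&=(w_{3/2}+w_{-1/2},\; w_{1/2}+w_{-3/2}),\nonumber\\
w^-&=(c\,w_{-1/2}-(1-c)w_{3/2},\; c\,w_{-3/2}-(1-c)w_{1/2}),
\end{align}
and we define $Q=L^+\cdot T^-$, without complex conjugation.

\medskip\noindent\textbf{Result 1.}
\emph{Let $\M$ and $\M'$ satisfy (A) and (B) and give the same $S(n)$ on a
nonempty open set of real $(W,\theta)$. Then they have the same $G$ and the
same poles in $D$. Consider a pole of $\M$ with $Q\ne0$ and, if $J\ge3/2$,
with $A_{1/2}A_{3/2}\neq0$. At this pole the two amplitudes have the same $J$,
the same $P$, the same products $g_fA_\lambda$, and hence the same $\sigma_R$.
If $H$ agrees for two orthogonal beam polarizations, linear or circular, the
condition $Q\ne0$ can be replaced by $(g_L,g_T)\ne(0,0)$.}
\medskip

At real $W$, $\mathrm{Tr}\,\M\M^\#$ has a double pole at $t=m_K^2$ with
coefficient $G^2(m^2-m_K^2)^2[(M_\Lambda-M_N)^2-m_K^2]$. The data therefore
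fix $G$, and with it $N(n)$.

The linear forms $n_y$ and $n\cdot X$ are independent. Two solutions of
Eq.~(\ref{eq:master}) can thus differ only by
\begin{equation}
\delta r(\parallel,n)=(n\cdot X)\,\beta,\qquad
\delta r(\perp,n)=n_y\,\beta,
\label{eq:kernel}
\end{equation}
where $\beta$ is a $2\times2$ matrix. Reflection symmetry requires
$\beta=\beta_0-i\beta_1\sigma_y$. Hence ten of the twelve amplitudes in
$r(\theta_K)$ are known at once. In the basis (\ref{eq:basis}), the remaining
freedom changes the two rows by
\begin{equation}
\delta L=\frac{\sin\omega}{\sqrt2}(-\beta_0,\,\beta_1,\,\beta_0,\,-\beta_1),
\qquad
\delta T=(c\beta_1,\,c\beta_0,\,(1-c)\beta_1,\,(1-c)\beta_0).
\end{equation}
It follows that
\begin{equation}
\delta L^+=\delta T^-=0,\qquad
\delta L^-=\frac{\sin\omega}{\sqrt2}(\beta_0,-\beta_1),\qquad
\delta T^+=(\beta_1,\beta_0).
\label{eq:shift}
\end{equation}

We can now see that no pole is invisible. If $N=0$, then $r(\theta_K)$ itself
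has the form (\ref{eq:kernel}). For $\beta\ne0$, Eq.~(\ref{eq:shift}) makes
its rows $L$ and $T$ linearly independent, contrary to Eq.~(\ref{eq:rows}).
Thus $r(\theta_K)=0$. A Wigner function is a product of powers of
$\sin(\theta/2)$ and $\cos(\theta/2)$ with a Jacobi polynomial in
$\cos\theta$, so it vanishes only at real angles. All $g_fA_\lambda$ must then
vanish. A pole of one amplitude therefore has $N\neq0$ and is a pole of the
other.

Next we use factorization to fix $\beta$. By Eq.~(\ref{eq:shift}), the data
determine $L^+$, $T^-$, $Q$, and
\begin{equation}
h=L^--\frac{\sin\omega}{\sqrt2}\,(T^+_2,\,-T^+_1).
\end{equation}
If $Q\neq0$, any residue of the form (\ref{eq:res}) that fits the data has
$g_Lg_T\ne0$. Its $T^+$ is parallel to $L^+$, so that
$L^+\cdot h=L^+\cdot L^-$. We obtain
\begin{equation}
\frac{g_L}{g_T}=\frac{L^+\cdot h}{Q},\qquad
L^-=\frac{L^+\cdot h}{Q}\;T^- .
\label{eq:solve}
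\end{equation}
Thus $L^-$ is known, which forces $\beta=0$ in Eq.~(\ref{eq:shift}). The whole
matrix $r(\theta_K)$ is now determined. With a polarized beam this step is not
needed. The limit in Eq.~(\ref{eq:master}), applied to $H(\epsilon,n)$, gives
$r(\epsilon,n)$ times the known nonzero form
$\epsilon_x^*n_y-\epsilon_y^*\,n\cdot X$.

It remains to read off $J^P$ at this single angle. We write $\theta$ for
$\theta_K$ and put $\chi=\tan(\theta/2)$ and $j_1=\sqrt{j^2-1}$. The column
$d_\lambda$ is an eigenvector of $J_z\cos\theta+J_x\sin\theta$ with eigenvalue
$1/2$. The components $\lambda=\pm1/2$ of this equation are
\begin{equation}
j_1d_{3/2}=\chi d_{1/2}-j\,d_{-1/2},\qquad
j_1d_{-3/2}=\chi^{-1}d_{-1/2}-j\,d_{1/2}.
\end{equation}
With $\Phi=\chi d_{1/2}^2-\chi^{-1}d_{-1/2}^2$, they imply
\begin{equation}
j_1(d_{1/2}d_{3/2}-d_{-1/2}d_{-3/2})=\Phi,\qquad
j_1(\chi^{-1}d_{-1/2}d_{3/2}-\chi\,d_{1/2}d_{-3/2})=j\,\Phi .
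\label{eq:two}
\end{equation}
In terms of Legendre polynomials of $z=\cos\theta$, one has
$j\,d_{1/2}=\cos(\theta/2)(P_j'-P_{j-1}')$ and
$j\,d_{-1/2}=\sin(\theta/2)(P_j'+P_{j-1}')$. Therefore
\begin{equation}
\Phi=-\frac{2\sin\theta}{j^2}\,P_j'(z)\,P_{j-1}'(z).
\end{equation}
For $j\ge2$ all zeros of $\Phi$ lie at real angles, so $\Phi\neq0$ at
$\theta_K$. We divide the two relations (\ref{eq:two}) and use
$A_{-\lambda}=\eta A_\lambda$ to find, for $J\geq 3/2$,
\begin{equation}
P(-1)^{J-1/2}\,\big(J+\tfrac12\big)=
\frac{\cot(\theta_K/2)\,L_{-1/2}L_{3/2}-\tan(\theta_K/2)\,L_{1/2}L_{-3/2}}
{L_{1/2}L_{3/2}-L_{-1/2}L_{-3/2}} .
\label{eq:JP}
\end{equation}
The same formula holds with $T$ in place of $L$ if $g_T\ne0$. All four entries
of the row are nonzero, so the formula applies to $\M'$ as well and gives it
the same $J^P$. For $J=1/2$ the row has $\psi_{-1/2}/\psi_{1/2}=\eta\chi$.
This fixes $\eta$ and excludes every higher spin, since $\Phi\neq0$ for
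$j\ge2$. Finally,
\begin{equation}
g_fA_\lambda=r_{f\lambda}(\theta_K)\big/d^J_{\lambda\mu}(\theta_K),
\label{eq:coupl}
\end{equation}
which completes the proof of Result~1.

The condition $Q\neq0$ can be checked on the data, and it fails only by
accident. Indeed,
\begin{equation}
Q=g_Lg_T\big[c(\psi_{-1/2}^2+\psi_{-3/2}^2)-(1-c)(\psi_{1/2}^2+\psi_{3/2}^2)
+\cos\omega\,(\psi_{3/2}\psi_{-1/2}+\psi_{1/2}\psi_{-3/2})\big].
\end{equation}
For $J=1/2$ the bracket is $-A_{1/2}^2\,kq\sin^2\theta_K/2\nu\neq0$. For
$J\ge3/2$ it is a quadratic form in $(A_{1/2},A_{3/2})$ with mixed coefficient
$\eta\cos\omega\,(d_{3/2}d_{-1/2}+d_{1/2}d_{-3/2})$. Here $\cos\omega\neq0$,
because $\cos\omega=0$ would mean
$k/E=(s-M_N^2)/(s+m^2-M_\Lambda^2)=\nu/m^2$ and hence a real $s$. The last
factor equals $-(\sqrt3/4)\sin^2\theta$ for $J=3/2$ and
$-(5z^2+1)\sin^2\theta/4\sqrt2$ for $J=5/2$. For any $J\geq3/2$ it behaves as
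$-jj_1\theta^2/8$ at small $\theta$, so its zeros are isolated. Away from
them, and for $g_Lg_T\neq0$, at most two values of $A_{3/2}/A_{1/2}$ give
$Q=0$.

Result~1 does not say that the continuum ambiguity disappears. Let $p(W)$ be a
real polynomial that vanishes at all $W_R$. Multiplying $\M$ by
$\exp[i(t-m_K^2)p(W)]$ preserves (A), (B), and all observables. The background
thus remains ambiguous, although the pole terms do not.

\begin{table}[t]
\begin{tabular}{c|c|cc|cc}\hline\hline
$J^P$ & $\eta j$ & $L_{-1/2}/(\chi L_{1/2})$ & at $z=2$ &
$L_{-3/2}/(\chi L_{3/2})$ & at $z=2$\\ \hline
$1/2^\pm$ & $\pm1$ & $\pm1$ & $\pm1$ & -- & --\\[3pt]
$3/2^-\ (D_{13})$ & $+2$ & $\frac{3z+1}{3z-1}$ & $+1.40$ & $-1$ & $-1$\\[3pt]
$5/2^-\ (D_{15})$ & $-3$ & $-\frac{5z^2+2z-1}{5z^2-2z-1}$ & $-1.53$ &
$\frac{5z+1}{5z-1}$ & $+1.22$\\[3pt]
$7/2^-$ & $+4$ & $\frac{35z^3+15z^2-15z-3}{35z^3-15z^2-15z+3}$ & $+1.59$ &
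$-\frac{7z^2+2z-1}{7z^2-2z-1}$ & $-1.35$\\[3pt] \hline\hline
\end{tabular}
\caption{Ratios of residues at the kaon pole, with $z=\cos\theta_K$. They do
not depend on the couplings. Reversing the parity reverses all signs.}
\label{tab}
\end{table}

Table~\ref{tab} lists the signatures of the candidates discussed in Sec.~I.
For a narrow state at $W=2.1$~GeV one has $k=0.840$, $E=0.943$, and
$q=0.307$~GeV, which gives $\cos\theta_K\simeq2.0$. The $K\pi$ threshold lies
at $\cos\theta\simeq2.3$ and the $u$-channel $\Lambda$ pole at $-3.8$. The
$D_{13}$ and $D_{15}$ assignments differ by the signs of both ratios.
Separating $3/2^-$ from $5/2^+$ is harder, as their ratios differ by about
10\% and 20\%.

We next ask how much survives if the angular extrapolation is avoided. Let
$|\tau\rangle=(\uparrow+\,i\tau\!\downarrow)/\sqrt2$, with $\tau=\pm$, be the
baryon states with spin along $\pm y$. Reflection symmetry gives
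\begin{equation}
\M(\parallel,n)|\tau\rangle=(n\cdot u_\tau)|\tau\rangle
+n_y\xi_\tau|{-\tau}\rangle,\qquad
\M(\perp,n)|\tau\rangle=(n\cdot v_\tau)|{-\tau}\rangle
+n_y\zeta_\tau|\tau\rangle,
\end{equation}
where $u_\tau$ and $v_\tau$ are complex vectors in the reaction plane. Put
$a_1=\xi_+^*u_+$, $a_2=\xi_-u_-^*$, and $a=a_1+a_2$. Consider the following
conditions, with real and imaginary parts taken entry by entry.
\begin{itemize}
\item[(i)] $\re a$ and $\im a$ are linearly independent.
\item[(ii)] $\im(a_1a_2^\dagger-a_2a_1^\dagger)$ is not a multiple of
$\re(aa^\dagger)$.
\item[(iii)] The quadratic forms $(n\cdot u_+)(n\cdot v_+)^*$ and
$(n\cdot v_-)(n\cdot u_-)^*$ are linearly independent.
\end{itemize}
We call $\M$ generic at a point if all three hold, and if (i) and (ii) also
hold after the replacement $(u_\tau,\xi_\tau)\to(v_{-\tau},\zeta_{-\tau})$.
An example is $\xi_\tau=\zeta_\tau=1$, $u_+=v_-^*=(1,i)$, $u_-=v_+=(1,0)$.
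The exceptions therefore form a proper real algebraic subset of the amplitude
space.

\medskip\noindent\textbf{Result 2.}
\emph{At a generic point, the matrices $H$ for linearly polarized photons fix
all twelve amplitudes up to one phase for each $\tau$. Suppose further that
$\M$ and $\M'$ satisfy (A) and give the same such data near a point where $\M$
is generic. Let $\M$ have a pole at $W_R$ with $J\ge3/2$ and
$A_{1/2}\,g_L\,g_{3/2}\neq0$, and let $\M(W_R^*,\theta)$ not vanish
identically. Then $\M'$ has a pole at $W_R$ with the same $J^P$ and the same
ratios of couplings.}
\medskip

For fixed photon polarization this is the transversity analysis known from
meson-induced reactions~\cite{BY}. We give the argument in order to exclude
discrete ambiguities. The measured elements are
\begin{equation}
\langle\tau|H(\parallel,n)|\tau\rangle=|n\cdot u_\tau|^2+n_y^2|\xi_{-\tau}|^2,
\qquad
\langle+|H(\parallel,n)|-\rangle=n_y\,(n\cdot a).
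\end{equation}
They fix $|\xi_\pm|$, $\re(a_1a_1^\dagger)$, $\re(a_2a_2^\dagger)$, and $a$.
A second solution has the form $(a_1+\delta,\,a_2-\delta)$ with
\begin{equation}
\re(a_1\delta^\dagger+\delta a_1^\dagger+\delta\delta^\dagger)=0,\qquad
\re(a_2\delta^\dagger+\delta a_2^\dagger-\delta\delta^\dagger)=0 .
\label{eq:delta}
\end{equation}
Form the real $2\times2$ matrices $B=(\re a,\im a)$ and
$C=(\re\delta,\im\delta)$. The sum of the two equations is
$BC^{\mathsf T}+CB^{\mathsf T}=0$. By (i), $B$ is invertible and $B^{-1}C$ is
antisymmetric, which means $\delta=i\ell a$ with $\ell$ real. The first of
Eqs.~(\ref{eq:delta}) becomes
$\ell\,[\im(a_1a_2^\dagger-a_2a_1^\dagger)+\ell\,\re(aa^\dagger)]=0$, and (ii)
gives $\ell=0$. Condition (ii) also ensures $\xi_\pm\ne0$. Each pair
$(u_\tau,\xi_\tau)$ is thus fixed up to a phase, and the same argument applies
to $(v_\tau,\zeta_\tau)$. For a beam polarized at $45^\circ$ and $n_y=0$,
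\begin{equation}
2\langle+|H|-\rangle=(n\cdot u_+)(n\cdot v_+)^*+(n\cdot v_-)(n\cdot u_-)^* .
\end{equation}
By (iii), this fixes the phase of $v_\tau$ relative to $u_\tau$ for each
$\tau$, which proves the first claim.

The six-component vectors $F=\M|\tau\rangle$ and $F'=\M'|\tau\rangle$ hence
obey $FF^\dagger=F'F'^\dagger$ on an open set. By (A), $FF^\#=F'F'^\#$ for all
$W\in D$ and real $\theta$. Choose $\tau$ with $F(W_R^*,\theta)\not\equiv0$
and take the residue at $W_R$. The left side is a nonzero matrix of rank one,
except at isolated angles. So $\M'$ has a pole there, and $R'=r'|\tau\rangle$
is proportional to $R=r|\tau\rangle$, with a factor that may depend on
$\theta$. This factor cancels in ratios of components. For photon helicity
$+1$ we have
$R_f=g_f(A_{3/2}d^J_{3/2,\mu}+i\tau A_{1/2}d^J_{1/2,\mu})/\sqrt2$. Up to
relative corrections of order $\theta^2$,
\begin{equation}
d^J_{1/2,1/2}=1,\quad d^J_{1/2,-1/2}=-\frac{j\theta}{2},\quad
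d^J_{3/2,1/2}=-\frac{j_1\theta}{2},\quad
d^J_{3/2,-1/2}=\frac{jj_1\theta^2}{8},
\end{equation}
and therefore
\begin{equation}
\frac{R_{\bar L}}{R_L}=-\frac{\eta j}{2}\,\theta
\left[1-\frac{i\tau j_1}{4}\frac{A_{3/2}}{A_{1/2}}\,\theta+O(\theta^2)\right].
\label{eq:slope}
\end{equation}
This expansion also applies to $R'$. Indeed, proportionality gives
$g_L'g_{3/2}'\neq0$, and $A'_{1/2}=0$ would make $R'_{3/2}/R'_L$ diverge as
$\theta\to0$, while $R_{3/2}/R_L$ stays finite. The first two orders of
Eq.~(\ref{eq:slope}) fix $J^P$ and $A_{3/2}/A_{1/2}$. The ratios $R_f/R_L$
then fix $g_f/g_L$, and Result~2 follows. The scale of the residue cannot be
fixed from (A) alone, since a factor $e^{i(c_0+c_1W)}$ with real $c_0$ and
$c_1$ can take any nonzero value at $W_R$.

Results~1 and 2 use the kaon pole and a linearly polarized beam, respectively.
We now show that one cannot do without both, and that $\Sigma_\gamma$ cannot
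replace the decay correlations in Result~2. The construction extends Minami's
parity ambiguity~\cite{Minami} to a change of spin.

\medskip\noindent\textbf{Result 3.}
\emph{Let $\M$ satisfy (A) with a single pole in $D$, with $J^P=3/2^-$ and
nonzero couplings. There exist $\M_1$ and $\M_2$ satisfying (A) whose only
pole in $D$ lies at the same position and has $J^P=5/2^-$, such that at all
real $W\in D$ and all real $\theta$}
\begin{equation}
\M_1\M_1^\dagger=\M\M^\dagger,\qquad \M_2^\dagger\M_2=\M^\dagger\M .
\label{eq:same}
\end{equation}
\emph{Thus $\M_1$ reproduces every observable with unpolarized beam and
target, and $\M_2$ reproduces the cross section, $\Sigma_\gamma$, and all
target and beam--target asymmetries.}
\medskip

Write the residue as $r=\mathcal G\Delta\mathcal A$, where
$\mathcal A=\mathrm{diag}(A_{|\lambda|})$. The $6\times4$ matrix $\mathcal G$
has in row $f$ and column $\mu$ the coupling $g_{3/2}$, $g_T$, or $g_L$ of
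that state, taken with the same sign for $f$ and $\bar f$. The $4\times4$
matrix $\Delta_{\mu\lambda}$ equals $d^J_{\lambda\mu}$ for $\lambda\mu>0$ and
$\eta d^J_{\lambda\mu}$ otherwise. Let $\Delta'$ be this matrix for $5/2^-$.
Then $r'=\mathcal G\Delta'\mathcal A$ is a $D_{15}$ residue.

The matrix $\Delta$ is orthogonal. The determinant of $\Delta'$ is the central
$4\times4$ minor of $d^{5/2}\in\mathrm{SO}(6)$. It equals the complementary
$2\times2$ minor,
\begin{equation}
\det\Delta'=\cos^{10}(\theta/2)+\sin^{10}(\theta/2)>0 .
\end{equation}
With $\mathcal G^+=(\mathcal G^\dagger\mathcal G)^{-1}\mathcal G^\dagger$, the
matrices
\begin{equation}
Z_1=\mathcal A^{-1}\Delta^{-1}\Delta'\mathcal A,\qquad
Z_2=\mathcal G\Delta'\Delta^{-1}\mathcal G^++1-\mathcal G\mathcal G^+
\end{equation}
are therefore invertible at all real angles, and $rZ_1=Z_2r=r'$. They commute
with $Y$. They are analytic functions of the rotation, and they depend on the
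Euler angles $\phi$ and $\gamma$ only through unitary conjugation. The factors
of the polar decomposition $Z_i=V_ie^{\Omega_i}$, with $V_i$ unitary and
$\Omega_i$ Hermitian, inherit these properties. For $W_R=M_R-i\Gamma_R/2$, set
\begin{equation}
U_i=V_i\exp[\,2i(W-M_R)\,\Omega_i/\Gamma_R\,].
\end{equation}
This matrix is entire in $W$, unitary for real $W$, and equal to $Z_i$ at
$W_R$. Hence $\M_1=\M U_1$ and $\M_2=U_2\M$ satisfy (A) with residue $r'$, and
they obey Eq.~(\ref{eq:same}). This proves Result~3.

The same proof produces $5/2^+$ or $3/2^+$ in place of $5/2^-$. In general the
construction preserves neither (B) nor the threshold behavior of the partial
waves. It shows that a spin assignment drawn from the CLAS observables, or
from the cross section and $\Sigma_\gamma$, must rest on information beyond
(A). We also note that $\Sigma_\gamma$ vanishes at $\theta=0$ by rotational
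symmetry about the beam. The forward direction, singled out in
Ref.~\cite{KNOK}, is therefore not a place to test for resonances with it.

Both uniqueness proofs involve analytic continuation, which amplifies errors.
Result~1 is nevertheless stable under an a priori bound. Let two amplitudes
have the same $G$ and the same pole positions, and let their $S$ differ by at
most $\varepsilon$ on a fixed real rectangle. Suppose that $(W-W_R)S$ and
$(t-m_K^2)\Res S$ are analytic and obey a fixed bound on fixed neighborhoods
of paths from the rectangle to $W_R$ and to $\theta_K$, respectively. The
two-constants theorem~\cite{Ransford} states that an analytic function bounded
by $1$ in a domain, and by $\varepsilon<1$ on a segment in it, is bounded by
$\varepsilon^{\alpha}$ at a given interior point, where $\alpha>0$ depends
only on the geometry. Applying it first in $W$ and then in $\theta$ gives
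$N-N'=O(\varepsilon^{\alpha_1\alpha_2})$. For $J\ge3/2$,
Eqs.~(\ref{eq:solve}) and (\ref{eq:JP}) express the integer $\eta j$ as a
rational function of $N$ that is regular at the true value. A sufficiently
small but nonzero $\varepsilon$ thus fixes $J^P$ exactly, and
Eq.~(\ref{eq:coupl}) fixes the couplings up to
$O(\varepsilon^{\alpha_1\alpha_2})$. We have not estimated the statistics
needed, and we do not expect the nine angular bins of Ref.~\cite{Tang} to
suffice for an unconstrained extrapolation.

Finally, no step depends on the charge of the target. The results hold equally
for $\gamma n\to K^{*0}\Lambda$, where the couplings quoted in
Ref.~\cite{KNOK} make $G$ larger by a factor $0.388/0.254\simeq1.5$.

\section{Summary and conclusion}
We have shown that the resonance contributions to $\gamma N\to K^*\Lambda$ are
determined by observables, for any background compatible with analyticity and
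the kaon pole. The joint decay distribution with unpolarized beam and target
fixes all poles in the domain of continuation. Outside the stated accidental
cases, Eqs.~(\ref{eq:master}), (\ref{eq:solve}), (\ref{eq:JP}), and
(\ref{eq:coupl}) give the spin, parity, and couplings of each pole. No partial
wave is neglected, and neither unitarity nor a second channel is used. With a
linearly polarized beam, spin and parity can be found at physical angles.
Without the kaon pole or further dynamical input, neither the published
observables nor the cross section with the beam asymmetry can distinguish
$D_{13}$ from $D_{15}$.

Whether the enhancement near threshold comes from a $D_{13}$ state, as
proposed in Ref.~\cite{KNOK}, or from a $D_{15}$ state, as in
Refs.~\cite{Wang17,Wang26}, can thus be decided in principle by the signs in
Table~\ref{tab}. This requires the seven $K^*$--$\Lambda$ spin correlations,
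with fine binning in energy and angle. They are contained in any sample in
which both decays are reconstructed.

\end{document}
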